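\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\KK}{\mathit{KK}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

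\title[Stable homotopy types of Smale spaces]{Homology and $K$-theory of Smale spaces:\\ stable homotopy types in prescribed dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We lift the Proietti--Yamashita comparison theorem to stable homotopy theory. Every non-wandering Smale space has a spectrum whose homology is Putnam's homology, and whose $K$-homology is the $K$-theory of the unstable C$^*$-algebra. For each $d$ we determine, up to powers of the dynamics, which spectra arise from mixing Smale spaces of dimension at most $d$ with totally disconnected stable sets.

We deduce the optimal comparison of the two invariants. They agree at a prime $p$ for all non-wandering Smale spaces of dimension at most $d$ if and only if $d\le 2p-3$. The spectral sequence relating them always degenerates at $p$ if and only if $d\le 2p-2$.
\end{abstract}

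\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Smale spaces are Ruelle's topological model for the basic sets of Axiom A diffeomorphisms~\cite{Rue}. A non-wandering Smale space $(X,\phi)$ has two basic invariants: the $K$-theory of the C$^*$-algebra of the unstable equivalence relation $R^u(X,\phi)$, and Putnam's homology $H^s_\bullet(X,\phi)$. Putnam asked how to compute the first from the second~\cite[Question 8.4.1]{Put14}. For ample groupoids, the parallel problem is the subject of Matui's HK conjecture~\cite{Mat}.

The main theorem of Proietti and Yamashita in~\cite{PY3} identifies $H^s_\bullet(X,\phi)$ with the Crainic--Moerdijk homology of $R^u(X,\phi)$, reduced to a transversal. They also obtain spectral sequences converging to $K$-theory when the stable sets~\cite{PY2} or the unstable sets~\cite{PY3} are totally disconnected. Their later Chern character~\cite{PYch} gives a rational isomorphism in the ample case, and that paper announces an extension to non-ample groupoids by means of higher cosheaves.

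Less is known integrally. The two theories agree for principal ample groupoids of dynamic asymptotic dimension at most two when $H_2$ is free~\cite[Theorem 4.19]{BDGW}. They can differ for systems built from flat manifolds. This was shown by Deeley in dimension nine~\cite{Dee}, and by Chaiser in every dimension at least four~\cite{Cha}; see also~\cite{CD}.

We start by placing both invariants under a single one.

\begin{theoremA}[Theorem~\ref{thm:spectrum}]\label{A}
Every non-wandering Smale space $(X,\phi)$ has a bounded below spectrum $\bS^s(X)$, with an action of $\phi$, such that
\[
H_k(\bS^s(X))\cong H^s_k(X,\phi),\qquad \KU_k(\bS^s(X))\cong K_k(C^*R^u(X,\phi)).
\]
In particular, there is a convergent spectral sequence
\begin{equation}\label{eq:ss}
E^2_{ij}=H^s_i(X,\phi)\otimes K_j(\mathbb C)\Rightarrow K_{i+j}(C^*R^u(X,\phi)).
\end{equation}
\end{theoremA}

Putnam's question thus becomes a question about the range of $\bS^s$. Let $f$ be a self-map of a finite spectrum $E$. We call $(E,f)$ a \emph{Perron pair} if $f$ has an eigenvalue $\theta>1$ on $H_0(E;\R)$ which is a simple root of its characteristic polynomial on $H_\bullet(E;\R)$ and exceeds the modulus of every other root. We write $E[f^{-1}]$ for the mapping telescope. Our main result is the following.

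\begin{theoremA}[Theorems~\ref{thm:necessary} and~\ref{thm:realization}]\label{B}
Let $d\ge0$, and let $\mathfrak X_d$ be the class of infinite mixing Smale spaces with totally disconnected stable sets and covering dimension at most $d$.
\begin{enumerate}
\item If $(X,\phi)\in\mathfrak X_d$, then $(\bS^s(X),\phi^{-1})\simeq(E[f^{-1}],f)$ for a Perron pair with cells in dimensions $0,\dots,d$.
\item Given any such pair, for every sufficiently large $k$ there is $(X,\phi)\in\mathfrak X_d$ with $(\bS^s(X),\phi^{-1})\simeq(E[f^{-1}],f^k)$.
\end{enumerate}
\end{theoremA}

For $d=0$ this is essentially Handelman's theorem on eventually positive matrices~\cite{Han}. Passing to a power is already necessary there, because traces count periodic points. For $d>0$, the point is that arbitrary stable attaching maps and self-maps are realized with no loss of dimension. Combined with a vanishing theorem valid for all non-wandering Smale spaces, this gives the exact range in which homology and $K$-theory agree.

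\begin{theoremA}[Propositions~\ref{prop:positive} and~\ref{prop:sharp}]\label{C}
Let $p$ be a prime and $d\ge0$. Consider all non-wandering Smale spaces of covering dimension at most $d$.
\begin{enumerate}
\item They all satisfy $K_i(C^*R^u(X,\phi))_{(p)}\cong\bigoplus_kH^s_{i+2k}(X,\phi)_{(p)}$ for $i=0,1$ if and only if $d\le2p-3$.
\item The sequence~\eqref{eq:ss}, localized at $p$, degenerates at $E^2$ for all of them if and only if $d\le2p-2$. The same bound is necessary and sufficient for the groups in \textup{(1)} to always have isomorphic torsion subgroups.
\end{enumerate}
Moreover, after inverting the primes $p\le\frac12\dim X+1$, the Chern character lifts to a $\phi$-equivariant isomorphism between $K$-theory and periodicized homology.
\end{theoremA}

In particular the integral isomorphism holds in dimension one, and fails for a mixing Smale space of dimension two.

The spectrum in Theorem~\ref{A} is modeled on Moerdijk's embedding category~\cite{Moe} and on Davis--L\"uck assembly~\cite{DL}. For ample groupoids, a spectrum representing groupoid homology was constructed by Li~\cite{Li}, and $K$-theory is written as a homotopy colimit in~\cite{PYch}.

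For Theorem~\ref{B} we use inverse limits of branched manifolds, following Williams, Anderson--Putnam, and Wieler~\cite{Wil,AP,Wie}. Our branched manifolds have dimension $n\ge2d+2$, so that the Spanier--Whitehead dual $\Sigma^nDE$ is a space. Their tiles are labeled by points of this space, with the base point serving as a blank. High connectivity allows us to make the $(n-d-1)$-skeleton blank, and the orbits that never become blank then form a set of dimension at most $d$. We do not determine the range of $\bS^s$ when the stable sets have positive dimension; this is not needed for Theorem~\ref{C}.

Section~\ref{sec:prelim} collects the results that we quote. We construct the spectrum in Section~\ref{sec:spectrum} and find the constraints on it in Section~\ref{sec:constraints}. Sections~\ref{sec:subst} and~\ref{sec:real} contain the realization theorem, and Section~\ref{sec:compare} the comparison with $K$-theory.

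\section{Preliminaries}\label{sec:prelim}

\subsection{Spectra}
Colimits of spectra are homotopy colimits, and $D$ is Spanier--Whitehead duality. For finite spectra, the group $\{E,E'\}$ of stable maps is finitely generated, and $\{E,E'\}\otimes\R$ is the space of graded maps on real homology. An equivalence is \emph{equivariant} if it commutes up to homotopy with the given automorphisms.

Locally compact spaces are assumed Hausdorff, second countable, and finite-dimensional. For such a space $U$, let $\bS_c(U)$ be the spectrum of compactly supported sections of the constant sheaf of sphere spectra~\cite[Section 5.5.5]{Lur}. It is covariant for open embeddings. If the one-point compactification $U^+$ is an inverse limit of finite pointed complexes $P_k$, then $\bS_c(U)\simeq\colim DP_k$. In particular $\bS_c(U)$ is $(-\dim U)$-connective, and $\bS_c$ takes products to smash products. Naturally in $U$, the spectrum $H\Z\wedge\bS_c(U)$ is the complex of compactly supported sheaf cochains, and $\KU\wedge\bS_c(U)$ is the $K$-theory spectrum $K(C_0(U))$.

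For a $C_0(U)$-algebra $A$, the functor $V\mapsto K(A_V)$ on open sets is a cosheaf, by Mayer--Vietoris and continuity. That is, $K(A)$ is its colimit over any open cover closed under passing to open subsets.

\subsection{\'Etale groupoids}
Let $G$ be a Hausdorff \'etale groupoid with unit space $T$. We always assume that $G$ is second countable and principal. We write $\sim$ for its orbit relation, and view the nerve space $G^{(i)}$ as a set of $(i+1)$-tuples of equivalent points.

If $\cS^\bullet$ is a bounded c-soft resolution of a $G$-sheaf $F$, then $H_\bullet(G,F)$ is the homology of the double complex $\Gamma_c(G^{(i)},\cS^j)$, with total degree $i-j$~\cite{CM}. We omit pullbacks of sheaves from the notation. Local homeomorphisms act on $\Gamma_c$ by summing over fibers. If $\cS$ is c-soft on $U$ and $V\to U$ is a surjective local homeomorphism, the \v Cech nerve gives an exact sequence
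\begin{equation}\label{eq:cech}
\cdots\to\Gamma_c(V\times_UV,\cS)\to\Gamma_c(V,\cS)\to\Gamma_c(U,\cS)\to0.
\end{equation}

The category $\KK^G$ is universal for homotopy invariant, stable, split exact functors on separable $G$-algebras~\cite[Section 1]{BP}. For a $C_0(T)$-algebra $B$, let $\Ind B$ be its pullback along the source map $G\to T$, regarded as a $G$-algebra through left translation.

\begin{theorem}[\cite{Tu} with {\cite[Theorem B]{BP}}; see also~\cite{PY1}]\label{thm:BC}
If $G$ is amenable, then $C_0(T)$ lies in the localizing subcategory of $\KK^G$ generated by the algebras $\Ind B$.
\end{theorem}

\subsection{Smale spaces}\label{sec:smale}
We refer to~\cite{Rue,Put14}. The bracket $[x,y]$ lies in the local stable set of $x$ and the local unstable set of $y$. An expansive homeomorphism of a compact metrizable space is a Smale space for a compatible metric if it has canonical coordinates, meaning that for every $\epsilon>0$ the $\epsilon$-stable and $\epsilon$-unstable sets of sufficiently close points meet~\cite{Fri,Omb}.

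A non-wandering Smale space $X$ is finite-dimensional, and is a finite disjoint union of irreducible ones. Choose a periodic orbit in each, and let $T$ be the union of the stable sets of these points, with their intrinsic topology. It is $\phi$-invariant and dense in $X$. The groupoid $G=R^u(X,\phi)|_T$ is \'etale, amenable, and Morita equivalent to $R^u(X,\phi)$~\cite{PS}.

\begin{theorem}[{\cite[Theorem A]{PY3}}]\label{thm:PY}
We have $H^s_k(X,\phi)\cong H_k(G,\Z)$ for all $k$.
\end{theorem}

We identify these groups, with $\phi$ acting through its action on $G$. Putnam's homology is computed by a bounded complex whose terms are finite sums of invariant subquotients of dimension groups of shifts of finite type~\cite[Section 5.1]{Put14}. It is therefore finitely generated over the Noetherian ring $\Z[t^{\pm1}]$. Hence \emph{the torsion subgroup of $H^s_\bullet(X,\phi)$ has finite exponent}.

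Suppose that $\Sigma\to X$ is an $s$-bijective map from a shift of finite type, and let $\Sigma_i$ be its $(i+1)$-fold fiber product. Then $H_\bullet(G,\Z)$ is the homology of the simplicial group of dimension groups $D^s(\Sigma_\bullet)$~\cite[Theorem 4.1]{PY2}. This identification is natural, so it commutes with the dynamics. The inverse shift acts on $D^s(\Sigma_i)$ by the adjacency matrix.

\section{The spectrum of a principal groupoid}\label{sec:spectrum}

Let $\cO(G)$ be the essentially small category of pairs $(U,a)$, where $U$ is locally compact and $a\colon U\to T$ is a local homeomorphism. A morphism $(U,a)\to(V,b)$ is an open embedding $j\colon U\to V$ for which $(bj,a)$ is a continuous map $U\to G$. We set
\[
\bS(G)=\colim_{(U,a)\in\cO(G)}\bS_c(U).
\]
This spectrum is $(-\dim T)$-connective. Given a functor $\cI\to\cO(G)$, $i\mapsto(U_i,a_i)$, and $t\in T$, let $\cI_t$ be the category of pairs $(i,x)$ with $x\in U_i$ and $a_i(x)\sim t$.

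\begin{proposition}\label{prop:homology}
For every abelian group $A$ we have $H_\bullet(\bS(G);A)\cong H_\bullet(G,A)$. If all the categories $\cI_t$ have contractible nerves, then $\colim_\cI\bS_c(U_i)\to\bS(G)$ is an equivalence.
\end{proposition}

\begin{proof}
Suppose that the $\cI_t$ are contractible. Let $P_i$ be the $G$-sheaf of abelian groups freely generated by the \'etale $G$-space $U_i\times_TG$. The stalk at $t$ of the bar complex $\mathcal B_k=\bigoplus_{i_0\to\dots\to i_k}P_{i_0}$ is the chain complex of $\cI_t$. Thus $\mathcal B_\bullet$ resolves $\Z$.

Let $\cS^\bullet$ be a bounded c-soft resolution of $A$. The groupoid chain complex of the c-soft sheaf $P_i\otimes\cS^j$ is the resolution~\eqref{eq:cech} of $\Gamma_c(U_i,\cS^j)$ associated with $U_i\times_TG\to U_i$. Computing $H_\bullet(G,A)$ with $\mathcal B_\bullet\otimes\cS^\bullet$, we therefore obtain the homology of the homotopy colimit of the complexes $\Gamma_c(U_i,\cS^\bullet)$. This gives
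\[
H_\bullet\bigl(\colim\nolimits_\cI\bS_c(U_i);A\bigr)\cong H_\bullet(G,A),
\]
naturally in $\cI$. The category $\cO(G)_t$ is cofiltered, as one sees by shrinking $U$ around $x$. So the formula applies to $\cO(G)$ itself. Finally, a homology isomorphism of bounded below spectra is an equivalence.
\end{proof}

\begin{proposition}\label{prop:K}
If $G$ is amenable, then $\KU\wedge\bS(G)\simeq K(C^*G)$, naturally for automorphisms of $G$.
\end{proposition}

\begin{proof}
For a separable $G$-algebra $A$, define a functor on $\cO(G)$ by $F_A(U,a)=K(a^*A)$. Let $G_a$ be the pullback of $G$ to $U\sqcup T$. The inclusions
\[
a^*A\to A\rtimes G_a\leftarrow A\rtimes G
\]
are natural in $(U,a)$ and $A$, and the second is that of a full corner. We obtain a natural map $\mu_A\colon\colim F_A\to K(A\rtimes G)$.

Both sides are homotopy invariant and stable, preserve countable sums, and take extensions to cofiber sequences. So the algebras for which $\mu_A$ is an equivalence form a localizing subcategory of $\KK^G$. Since $\colim F_{C_0(T)}\simeq\KU\wedge\bS(G)$, Theorem~\ref{thm:BC} reduces the claim to the case $A=\Ind B$.

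In this case $a^*A$ is the pullback of $B$ to $U\times_TG$. A morphism from an open set $V\subset T$ to $(U,a)$ is the same as an open subset of $U\times_TG$ on which the projections to $U$ and to the source are both injective. These subsets cover $U\times_TG$. By the cosheaf property, $F_A$ is thus the left Kan extension of $V\mapsto K(B_V)$ from the poset of open subsets of $T$. Hence $\colim F_A\simeq K(B)$, and $\mu_A$ is induced by the inclusion $B\subset A\rtimes G$. This is a full corner, because the clopen set $T\subset G$ meets each left translation orbit exactly once.
\end{proof}

\begin{theorem}\label{thm:spectrum}
The spectrum $\bS^s(X)=\bS(R^u(X,\phi)|_T)$ has the properties stated in Theorem~\ref{A}.
\end{theorem}

\begin{proof}
Combine Theorem~\ref{thm:PY} with the last two propositions. The sequence~\eqref{eq:ss} is the Atiyah--Hirzebruch spectral sequence of $\bS^s(X)$.
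\end{proof}

\section{Constraints from dimension and entropy}\label{sec:constraints}

\subsection{Vanishing of homology}
Let $F$ be a field. Let $a_F$ be the largest $j$ such that $H^j_c(O;F)\ne0$ for some open subset $O$ of a stable set of $X$. Define $b_F$ in the same way using unstable sets. See~\cite[Section II.16]{Bre} for cohomological dimension.

A \emph{rectangle} is an open set $R\subset X$ of small diameter with $[R,R]=R$. It is the product of a stable slice $[x,R]$ and an unstable slice $[R,x]$. We call the unstable slices \emph{plaques}. The space $\tau R$ of plaques is homeomorphic to any stable slice. Rectangles form a basis closed under finite intersections.

\begin{theorem}\label{thm:vanishing}
If $X$ is irreducible, then $a_F+b_F\le\dim X$, and $H_k(G,F)=0$ unless $-a_F\le k\le b_F$.
\end{theorem}

\begin{proof}
Cohomological dimension is local. So there are rectangles $R$ and $R'$ whose stable and unstable slices, respectively, have dimensions $a_F$ and $b_F$. Take $x\in\phi^m(R)\cap R'$ with $m>0$. The bracket at $x$ embeds the product of these two slices in $X$, and the K\"unneth formula gives $a_F+b_F\le\dim X$.

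The Godement resolution of $F$ on $T$, truncated in degree $a_F$, is c-soft and natural for local homeomorphisms. This gives the lower bound on $k$. For the upper bound, let $\cS$ be a term of this resolution and let $k>b_F$. It suffices to show that $H_k(G,\cS)=0$. Note that $\phi$ acts on this group.

\emph{Step 1: nerves.} For a finite cover $\cU=(R_i)$ of $X$ by rectangles, put
\[
N_j(\cU)=\coprod_{i_0,\dots,i_j}\tau(R_{i_0}\cap\dots\cap R_{i_j}),\qquad C_j(\cU)=\Gamma_c(N_j(\cU),\cS).
\]
Thus $N_j(\cU)$ is the space of $(j+1)$-tuples of plaques with a common point. Choosing a stable slice of each $R_i$ inside $T$ gives a simplicial local homeomorphism $N_\bullet(\cU)\to G^{(\bullet)}$, and hence a map $\Theta_\cU\colon H_k(C_\bullet(\cU))\to H_k(G,\cS)$. Two simplicial local homeomorphisms to $G^{(\bullet)}$ whose vertex maps pair to a continuous map into $G$ are homotopic, by the prism formula. So the maps $\Theta_\cU$ are compatible with refinement.

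\emph{Step 2: for every such cover $\cV$ and every $z\in H_k(G,\cS)$, the class $\phi^{-m}_*z$ lies in the image of $\Theta_\cV$ for large $m$.} Let $M_i\subset G^{(i)}$ be the open set of tuples contained in a single plaque of $\cV$. Any compact subset of $G^{(k)}$ is carried into $M_k$ by $\phi^{-m}$ for large $m$. Hence $\phi_*^{-m}z$ comes from $\Gamma_c(M_\bullet,\cS)$.

We now use Dowker's argument~\cite{Dow}. Let $B_{ij}$ be the space of tuples of $i+1$ points of $T$ and $j+1$ plaques of $\cV$, each plaque containing all the points. Then $B_{i\bullet}$ is the \v Cech nerve of a surjective local homeomorphism onto $M_i$. By~\eqref{eq:cech}, the map from the diagonal of $B_{\bullet\bullet}$ to $M_\bullet$ is a homology isomorphism. The two maps from this diagonal to $G^{(\bullet)}$, through $M_\bullet$ and through $N_\bullet(\cV)$, are homotopic as in Step 1. The claim follows.

\emph{Step 3: each $\cU$ has a refinement $\cV$ for which $H_k(C_\bullet(\cV))\to H_k(C_\bullet(\cU))$ is zero.} Put $V=C_k(\cU)/\partial C_{k+1}(\cU)$, and consider the presheaf on rectangles
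\[
\mathcal P(R)=\Hom_F(\Gamma_c(\tau R,\cS),V).
\]
On a rectangle $O\times O'$, with $O$ the stable factor, its sheafification $\widetilde{\mathcal P}$ is the pullback of the flabby sheaf $\Hom_F(\Gamma_c(-,\cS),V)$ on $O$. By the K\"unneth formula, $H^j_c(O\times O',\widetilde{\mathcal P})=0$ for $j>b_F$. Mayer--Vietoris extends this to finite unions of rectangles, so $H^k(X,\widetilde{\mathcal P})=0$.

On a compact Hausdorff space, the \v Cech cohomology of a presheaf is the cohomology of its sheafification~\cite[Section II.5.10]{God}. The quotient map $C_k(\cU)\to V$ is a \v Cech $k$-cocycle with values in $\mathcal P$, so it becomes a coboundary on some refinement $\cV$. This says that the cycles of $C_k(\cV)$ map to boundaries in $C_k(\cU)$.

For this $\cV$ we have $\Theta_\cV=0$, and Step 2 gives $H_k(G,\cS)=0$.
\end{proof}

\subsection{Perron pairs}

\begin{theorem}\label{thm:necessary}
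If $(X,\phi)\in\mathfrak X_d$, then $(\bS^s(X),\phi^{-1})\simeq(E[f^{-1}],f)$ for a Perron pair with cells in dimensions $0,\dots,d$.
\end{theorem}

\begin{proof}
By~\cite{Put05}, there is an almost one-to-one factor map from an irreducible shift of finite type onto $X$ which is a $u$-bijective map followed by an $s$-bijective one. The intermediate Smale space $\Sigma$ has totally disconnected stable and unstable sets, so it is an irreducible shift of finite type. The $s$-bijective map $\Sigma\to X$ is finite-to-one and has a singleton fiber. We compute $H_\bullet(G,\Z)$ from $D^s(\Sigma_\bullet)$.

Let $\log\theta>0$ be the entropy of $X$. Recall that a proper closed invariant subset of an irreducible Smale space has smaller entropy. Each cyclic class of $\Sigma$ therefore maps onto $X$, and the singleton fiber shows that $\Sigma$ is mixing. Likewise, an irreducible component of $\Sigma_i$ of entropy $\log\theta$ maps onto $X$, and so meets the diagonal. It then contains the diagonal, and equals it by comparison of entropies. Thus $\theta$ is a simple, strictly dominant eigenvalue on each $D^s(\Sigma_i)\otimes\R$. The eigenlines form a simplicial vector space which is one-dimensional in each degree, and hence constant. So $\theta$ occurs exactly once in homology, in degree zero, and dominates all other eigenvalues.

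It remains to find $(E,f)$, since the nonzero eigenvalues of $f$ are those on its telescope. Regard spectra with a self-map as modules over $\bS[t]=\Sigma^\infty_+\mathbb N$. A module that is finite as a spectrum is compact, being the cofiber of $t-f$ on $\bS[t]\wedge E$. With $t=\phi^{-1}$, the module $S=\bS^s(X)$ has the following properties:
\begin{itemize}
\item it is connective, and $t$ acts invertibly;
\item each $H_k(S)$ is finitely generated over $\Z[t^{\pm1}]$ and killed by a monic polynomial in $t$;
\item $H_k(S)=0$ for $k>d$, and $H_d(S)$ is torsion-free.
\end{itemize}
The last one follows from Theorem~\ref{thm:vanishing} for $\Q$ and all $\mathbb F_p$. We show by induction on $d$ that any such $S$ is $E[t^{-1}]$, with $E$ finite and with cells in dimensions $0,\dots,d$.

Choose a $\Z[t]$-module $A$, free of finite rank over $\Z$, with a surjection $A[t^{-1}]\to H_0(S)=\pi_0(S)$. If $d=0$ we can make it bijective, by taking the $\Z[t]$-span of a finite generating set. Realize it by a module map $E_0[t^{-1}]\to S$, where $E_0$ is a finite wedge of $0$-spheres. This settles the case $d=0$. For $d>0$, the fiber of this map has the listed properties with $d-1$ in place of $d$, so it is of the form $E'[t^{-1}]$. By compactness, $E'\to E_0[t^{-1}]$ factors through one stage $E_0$ of the telescope. Take $E$ to be the cofiber of $E'\to E_0$.
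\end{proof}

\section{Substitutions with a blank tile}\label{sec:subst}

\subsection{Duality for laminations}
Let $\Omega=(-1,1)^n$. Consider a locally compact space $L$ with a maximal atlas of open embeddings $C\times\Omega\to L$, called \emph{boxes}, where $C$ is compact and totally disconnected. We call $L$ a \emph{diagonal lamination} if the transition maps are locally of the form
\[
(c,v)\mapsto(j(c),\Lambda v+b),
\]
with $\Lambda$ a positive diagonal matrix. The following is a form of Poincar\'e duality along the leaves; compare~\cite{PY4} for groupoid homology.

\begin{lemma}\label{lem:duality}
Suppose that the leaves of $L$ are contractible, and that $G$ is its holonomy groupoid on a complete transversal $T$. Then $\bS(G)\simeq\Sigma^n\bS_c(L)$, naturally for automorphisms preserving the atlas and $T$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the topological monoid of maps $v\mapsto\Lambda v+b$ as above that send $\Omega$ into itself. Let $\cI$ be the category of boxes, with morphisms the inclusions of the form $j\times h$, where $j$ is an open embedding and $h\in\mathcal H$. The boxes containing a given point form a cofiltered category. Proposition~\ref{prop:homology}, for the trivial groupoid $L$, gives
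\[
\bS_c(L)\simeq\colim\nolimits_\cI\bS_c(C)\wedge\bS_c(\Omega).
\]
The category $\cI$ acts on $\bS_c(\Omega)=D\Omega^+$ through the collapse maps of $\mathcal H$. Since $\mathcal H$ is convex, this functor is equivalent to the constant one with value $S^{-n}$.

For each box, choose a map $C\to T$ given locally by holonomy. This defines a functor $\cI\to\cO(G)$, independent of the choices up to canonical isomorphism. The category $\cI_t$ consists of the boxes with a marked plaque in the leaf of $t$. Plaques are contractible, and those containing a given point form a cofiltered category. By~\cite[Theorem A.3.1]{Lur}, the nerve of $\cI_t$ is weakly equivalent to the leaf. Hence $\colim_\cI\bS_c(C)\simeq\bS(G)$ by Proposition~\ref{prop:homology}.
\end{proof}

\subsection{The associated Smale space}
Fix $n>d$. We use the supremum norm on $\R^n$, and identify small elements of $\bT=\R^n/\Z^n$ with vectors. Let $Z\subset\bT$ be the cubical $(n-d-1)$-skeleton, consisting of the points with at least $d+1$ zero coordinates.

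\begin{definition}
A \emph{branched pair} is a finite complex $Y$ of convex polytopes, a subcomplex $B$, and a map $\pi\colon Y\to\bT$, such that $\pi$ lifts to an injective affine map on each polytope and $\pi^{-1}(Z)\subset B$. We write $U=Y\setminus B$ and $\bar Y=U^+$, with base point $*$.

A \emph{sheet} is a continuous map $\xi$ from an open subset of $\bT$ to $\bar Y$ with $\pi\xi(t)=Nt$ whenever $\xi(t)\ne*$. Here the \emph{scale} $N$ is a diagonal matrix with integer entries at least $2$.

A pointed map $g\colon\bar Y\to\bar Y$ is a \emph{substitution} if there are $\delta>0$ and sheets $\xi_y$ on the $\delta$-balls around $\pi y$, for $y\in Y$, such that:
\begin{itemize}
\item[(S1)] $g(y)=\xi_y(\pi y)$, and $\xi_y\equiv*$ for $y\in B$;
\item[(S2)] $\xi_y=\xi_{y'}$ on their common domain when $y$ and $y'$ are $\delta$-close.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:subst}
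Let $g_1,\dots,g_J$ be substitutions with $\bigcup_ig_i(\sigma)=\bigcup_ig_i(\bar Y)$ for every open $n$-cell $\sigma$ of $U$. Suppose that the telescope $S$ of $\sum_i\Sigma^nDg_i$ on $\Sigma^nD\bar Y$ is nonzero. Then there is a mixing Smale space $X$, with totally disconnected stable sets and $\dim X\le d$, such that $(\bS^s(X),\phi^{-1})$ is equivariantly equivalent to $S$.
\end{theorem}

\begin{proof}
The suspension $\Sigma\bar Y=(U\times(0,1))^+$ comes from a branched pair over the $(n+1)$-torus, with the same $d$. Send $(y,t)$ to $(g_i(y),(2J+1)t-(2i-1))$ when the last coordinate lies in $(0,1)$ for some $i$, and to $*$ otherwise. This is a substitution representing $\sum_i\Sigma g_i$. So we may assume that there is a single substitution $g$, with $g(\sigma)=g(\bar Y)$ for all $\sigma$.

Let $\hat Y=\varprojlim(\bar Y,g)$ be the space of sequences $(y_k)_{k\in\Z}$ with $g(y_k)=y_{k+1}$, and let $\phi(y)_k=y_{k+1}$. Put
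\[
L=\hat Y\setminus\{*\},\qquad L_0=\{y\mid y_1\ne*\},\qquad X=\{y\mid y_k\ne*\text{ for all }k\}.
\]
By (S1) and (S2), the closure $A$ of $g^{-1}(U)$ is a compact subset of $U$. So $X$ is compact. For $y\in A$, the scale $N(y)$ of $\xi_y$ is well defined and locally constant. In particular $g$ is finite-to-one over $U$.

\emph{Step 1: the lamination.} For $y\in L_0$ and $|v|<\epsilon$, put $v_0=v$ and $v_{k-1}=N(y_{k-1})^{-1}v_k$, and define
\[
(y+v)_k=\xi_{y_{k-1}}(\pi y_{k-1}+v_{k-1})\qquad(k\le0).
\]
By (S2), the point $\xi_z(\pi z+w)$ depends continuously on $(z,w)$. So for small $\epsilon$, the point $(y+v)_k$ is close to $y_k\in A$, uniformly in $y$ and $k$. It therefore lies in $U$, over $\pi y_k+v_k$. By (S2) these points form a backward orbit, which we extend forward to a point $y+v\in L$. For small vectors, wherever both sides are defined,
\[
(y+v)+v'=y+(v+v'),\qquad\phi(y+v)=\phi(y)+N(y_0)v.
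\]
For $x\in L_0$, the set $C_x=\{y\mid y_0=x_0\}$ is compact and totally disconnected. It is open in $\{y\in L_0\mid\pi y_0=\pi x_0\}$, because $\pi$ has finite fibers. Hence $(c,v)\mapsto c+v$, for $c\in C_x$ and small $v$, is an open embedding. Its inverse is $y\mapsto(y-v,v)$ with $v=\pi y_0-\pi x_0$. These charts and their images under powers of $\phi$ make $L$ a diagonal lamination.

A leafwise path is a finite succession of small translations, and these shrink under $\phi^{-k}$. So the leaf of $y$ is the increasing union of the open cubes $\phi^k(\phi^{-k}y+\{|v|<\epsilon\})$ for large $k$. In particular it is contractible.

\emph{Step 2: hyperbolicity.} For close points $x,y\in L_0$, set $[x,y]=y+(\pi x_0-\pi y_0)$. By (S2),
\[
[x,y]_0=\xi_{y_{-1}}(\pi x_{-1})=x_0.
\]
Thus $[x,y]$ has the future of $x$, and its past is close and asymptotic to that of $y$. It lies in $X$ when $x$ does. This gives canonical coordinates on $X$.

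As long as the coordinates of $x,y\in X$ remain close, the differences $v_k=\pi x_k-\pi y_k$ satisfy $v_{k+1}=N(y_k)v_k$. If they remain close for all $k\le0$, then (S2) gives $x=y+v_0$. If they remain close for all $k\ge0$, then $v_0=0$, and (S2) gives $x_1=y_1$. So $\phi$ is expansive, and $X$ is a Smale space. Its local stable sets are modeled on the sets $C_x$, and its local unstable sets on $\{v\mid x+v\in X\}$.

\emph{Step 3: dimension.} Fix $k>0$. A compact local unstable set splits into finitely many clopen pieces on which $N_k=N(y_{k-1})\cdots N(y_0)$ is constant. For $y\in X$ we have $N_k\pi y_0=\pi y_k\notin Z$. So each piece, viewed in $\R^n$, avoids the $(n-d-1)$-skeleton of a rectangular grid of mesh at most $2^{-k}$. The complement of that skeleton retracts to the dual $d$-skeleton, moving points by at most $2^{-k}$. The local unstable sets thus admit maps with arbitrarily small fibers to $d$-dimensional polyhedra, and have dimension at most $d$. Hence $\dim X\le d$.

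\emph{Step 4: mixing.} Fix $x\in X$ and $0<\eta<\epsilon$, and put $\psi_k(v)=(x+v)_k$ for $|v|<\eta$. On the open set $\psi_k^{-1}(U)\ni0$, the map $\pi\psi_k$ is locally affine, with diagonal derivative whose entries are at least $2^k$. So there is $v_0$ with $|v_0|<\eta/2$ such that $\psi_k(v_0)$ lies in an open $n$-cell $\sigma$ of $U$.

Near $v_0$, the map $\psi_k$ agrees with an affine bijection $\sigma'\to\sigma$. For large $k$, the convex set $\sigma'$ lies in $\{|v|<\eta\}$. The set of points of $\sigma'$ at which the two maps have the same germ is open and closed. So the image of $\psi_k$ contains $\sigma$, and that of $\psi_{k+1}$ contains $g(\bar Y)$.

Given $x'\in X$ and $j\ge0$, for every large $k$ we thus find $y=x+v$ with $|v|<\eta$ and $y_{k+1}=x'_{-j}$. Then $y\in X$, and $\phi^{k+1+j}y$ agrees with $x'$ in all coordinates from $-j$ on. This proves mixing.

\emph{Step 5: the spectrum.} As $L^+=\hat Y$, we have $\Sigma^n\bS_c(L)\simeq S$, with $\phi^{-1}$ acting by $\Sigma^nDg$. In particular $L$ is nonempty. The backward orbit of any point of $L$ accumulates on $X$, so taking a bracket shows that every leaf meets $X$. By Steps 1 and 2 it does so in one unstable class. Thus the set $T$ of Section~\ref{sec:smale} is a complete transversal of $L$. Its holonomy maps are locally $y\mapsto\phi^k[\phi^{-k}x,\phi^{-k}y]$, and these are the maps that define the \'etale topology of $R^u(X,\phi)|_T$. Lemma~\ref{lem:duality} completes the proof.
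\end{proof}

\section{Realization of Perron pairs}\label{sec:real}

Let $n\ge2d+2$. Let $K$ be a finite $(n-d-1)$-connected simplicial complex of dimension at most $n$, with base vertex $*$. By the Freudenthal theorem, every stable map to $K$ from a complex of dimension at most $n$ is represented by a map of spaces.

\subsection{Labeled cubes}
Let $Y_K$ be the finite cubical complex with one cell $[0,1]^I$ for each $I\subset\{1,\dots,n\}$ and each labeling of $\{0,1\}^I$ by vertices of a common simplex of $K$. Faces are given by restricting labelings. The coordinates define $\pi\colon Y_K\to\bT$, and multi-affine interpolation of the labels defines $u\colon Y_K\to K$. The cells labeled only by $*$ form a copy of $\bT$. We obtain a map
\[
e=(\pi,u)\colon Y_K/\bT\to\bT_+\wedge K.
\]

\begin{lemma}\label{lem:approx}
Let $(Y,B,\pi)$ be a branched pair, and let $h\colon\bar Y\to K$ be a pointed map. For every large integer $N$ there is a map $g\colon\bar Y\to Y_K/\bT$, given by sheets of scale $N$ satisfying \textup{(S1)} and \textup{(S2)}, such that $eg\simeq(N\pi,h)$.
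\end{lemma}

\begin{proof}
Since $\pi$ has finite fibers, each point of $Y$ has arbitrarily small neighborhoods that are clopen in the preimage of an open ball. Choose finitely many such sets $V_i\subset\pi^{-1}(O_i)$, with $h(V_i)$ in the open star of a vertex $z_i$. Choose also smaller concentric balls $O_i'\subset O_i$ such that the sets $V_i\cap\pi^{-1}(O'_i)$ cover $Y$.

Put $\ell_y(t)=z_i$, where $i$ is the least index with $y\in V_i$ and $t\in O_i'$. By compactness, for small $\delta$ this is defined whenever $|t-\pi y|<2\delta$. Over a compact subset of $O_i$, the set $V_i$ is at positive distance from its complement. So, after decreasing $\delta$, we have $\ell_y=\ell_{y'}$ on the intersection of these balls whenever $y$ and $y'$ are $\delta$-close.

All values of $\ell_y$ are vertices of the smallest simplex containing $h(y)$. For $N>1/\delta$, use $\ell_y$ to label the cubes of the grid $N^{-1}\Z^n$ that meet the $\delta$-ball around $\pi y$. This gives a map $\xi_y$ from that ball to $Y_K$, with $\pi\xi_y(t)=Nt$. These maps satisfy (S2), and take values in $\bT$ for $y\in B$. Set $g(y)=\xi_y(\pi y)$. Then $\pi g=N\pi$, and $ug(y)$ lies in the smallest simplex containing $h(y)$. The linear homotopy from $ug$ to $h$ proves the claim.
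\end{proof}

\subsection{Correction by bubbles}
A \emph{bubble} in a branched pair is a continuous map $\beta\colon\R^n\to\bar Y$, equal to $*$ off a compact set, with $\pi\beta(t)=t\bmod\Z^n$ whenever $\beta(t)\ne*$. It defines a stable map $\beta\colon S^n\to\bar Y$. For an open $n$-cell $\sigma$ of $U$, let $\lambda_\sigma\colon\bar Y\to\sigma^+\cong S^n$ be the collapse map, oriented by $\pi$. The classes $\lambda_\sigma$ generate $\{\bar Y,S^n\}$.

The class $\beta\lambda_\sigma$ is represented by a substitution $g$ with $g(\sigma)=g(\bar Y)=\beta(\R^n)$. Indeed, identify $\sigma$ with an open subset of $\R^n$ by a lift of $\pi$. Put $g(t)=\beta(Nt-m)$ on $\sigma$ and $g=*$ elsewhere, choosing $N$ large and $m\in\Z^n$ so that the support is compact in $\sigma$.

\begin{proposition}\label{prop:flex}
There are a branched pair $(Y,B,\pi)$, finitely many bubbles $\beta_l$, and stable maps $s\colon K\to\bar Y$ and $r\colon\bar Y\to K$ with $rs=1$, with the following property. For every $h\in\{\bar Y,K\}$ we can write
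\begin{equation}\label{eq:flex}
sh=\sum_{j=1}^{n+1}g_j+\sum_{l,\sigma}a_{l\sigma}\beta_l\lambda_\sigma\qquad(a_{l\sigma}\in\Z),
\end{equation}
where the $g_j$ are substitutions with image in $\bigcup_l\beta_l(\R^n)$. The property persists after taking the disjoint union with any other branched pair.
\end{proposition}

\begin{proof}
Triangulate $Y_K$ so that $\pi$ is affine on simplices. Using a simplicial mapping cylinder, embed it in a finite complex $W$ to which $(\pi,u)$ extends as a homotopy equivalence $W\to\bT\times K$. Subdivide finely, with $Y_K$ a full subcomplex. Put the images under $\pi$ of the remaining vertices in general position, and interpolate affinely. Then $\pi$ is injective on every simplex of dimension at most $n$. Let $V\supset Y_K$ be the $n$-skeleton of $W$, and write $e$ also for $(\pi,u)\colon V/\bT\to\bT_+\wedge K$.

Consider the following maps $P\to V$ over $\bT$, where $P\subset\R^n$ is a convex polytope. First, take the characteristic maps of the $n$-cubes of $Y_K$. Second, for each $(n+1)$-simplex $\Delta$ of $W$, let $P$ be a lift of $\pi(\Delta)$, and take the two maps given by the lower and upper endpoints of the fibers of $\Delta\to P$. These two agree on $\partial P$, and together they parametrize $\partial\Delta$.

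In each case attach a collar $P'\setminus\operatorname{int}P$ to $V$ along $\partial P$, where $P'$ is a cube containing $P$ in its interior. Let $Y$ be the result, with the evident extension of $\pi$. Let $B$ be the union of $\bT$, the outer boundaries $\partial P'$, and $\pi^{-1}(Z)$. After subdivision this is a branched pair. Each of our maps extends across its collar to a bubble, and these are the $\beta_l$. Their images cover the image of $Y_K$ in $\bar Y$. The class of $\partial\Delta$ in $\bar Y$ is the difference of two of them.

As $u$ is null-homotopic on $\partial P$, it extends over each collar with value $*$ on $\partial P'$. Since $\dim\pi^{-1}(Z)\le n-d-1$, we can deform it, relative to $\bT$ and the outer boundaries, to be $*$ on all of $B$. This gives $r$. Since $\dim K\le n$, the inclusion $\iota\colon K\to\bT_+\wedge K$ at the origin lifts through $e$ to $s'\colon K\to V/\bT$. Let $s$ be its composite with $V/\bT\to\bar Y$. Then $rs=1$.

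Now let $h$ be given. The integers $c_j=(-1)^{j-1}\binom{n+1}{j}$ satisfy
\[
\sum_{j=1}^{n+1}c_j=1,\qquad\sum_{j=1}^{n+1}c_jj^m=0\quad(1\le m\le n).
\]
Stably $\bT_+\simeq(S^0\vee S^1)^{\wedge n}$, and multiplication $[N]$ on $\bT$ acts by $N^m$ on the summands $S^m$. So $\sum_jc_j[jN]$ is the projection onto $S^0$. Apply Lemma~\ref{lem:approx}, at the scale $jN$ with $N$ large, to the composite of $h$ with a self-map of $K$ representing $c_j$ times the identity. The resulting maps $g_j\colon\bar Y\to Y_K/\bT$ satisfy
\[
e\circ\sum_jg_j=\Bigl(\sum_jc_j[jN]\wedge1\Bigr)\circ(\pi,h)=\iota h=es'h.
\]
Hence $s'h-\sum_jg_j$ lifts to the stable fiber $\Sigma^{-1}(W/V)$ of $e$. As $\dim\bar Y\le n$, it lifts to the $n$-skeleton $\bigvee_\Delta S^n$ of that fiber. It is therefore an integer combination of the classes $[\partial\Delta]\lambda_\sigma$. Composing with $V/\bT\to\bar Y$ gives~\eqref{eq:flex}. The source of $h$ could have been any branched pair, which gives the last assertion.
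\end{proof}

\subsection{Positivity}
It remains to make the coefficients in~\eqref{eq:flex} positive. This is where the dominant eigenvalue enters.

\begin{theorem}\label{thm:realization}
Let $(E,f)$ be a Perron pair with cells in dimensions $0,\dots,d$. For every large $k$ there is $(X,\phi)\in\mathfrak X_d$ with $(\bS^s(X),\phi^{-1})\simeq(E[f^{-1}],f^k)$.
\end{theorem}

\begin{proof}
The spectrum $\Sigma^nDE$ has cells in dimensions $n-d,\dots,n$. For $n\ge2d+2$ it is the suspension spectrum of a complex $K$ as above. Let $\gamma=\Sigma^nDf$. The Perron condition gives $v\in\{S^n,K\}\otimes\R$ and $v^*\in\{K,S^n\}\otimes\R$ with
\[
v^*v=1,\qquad\gamma^k=\theta^kvv^*+o(\theta^k)\quad\text{in }\{K,K\}\otimes\R.
\]
We first modify the data of Proposition~\ref{prop:flex} so that, in addition,
\begin{equation}\label{eq:pos}
v^*r=\sum_\sigma t_\sigma\lambda_\sigma,\qquad v=\sum_lw_l\,r\beta_l,\qquad\text{with all }t_\sigma,w_l>0.
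\end{equation}
Choose $\nu_1,\dots,\nu_m\in\{S^n,K\}$ with $v^*\nu_i>0$ such that $v$ is interior to the real cone they span. To find them, take rational points around $v$ and clear denominators. Adjoin to $Y$ disjoint $n$-simplices $\sigma'_0,\dots,\sigma'_m$ lying over $\bT\setminus Z$, and put their boundaries in $B$. Each contributes a wedge summand $S^n$ of $\bar Y$ and a bubble $\beta'_i$, which we add to the list of the $\beta_l$. Extend $r$ by $r\beta'_0=0$ and $r\beta'_i=\nu_i$ for $i\ge1$.

Let $\lambda$ be the sum of all $\lambda_\sigma$ except those of $\sigma'_1,\dots,\sigma'_m$. Replace $s$ by $s-\beta_0'\lambda s$. This preserves $rs=1$ and the property~\eqref{eq:flex}, and achieves $\lambda s=0$. Then replace $r$ by $r+c\,\nu_1\lambda$ for a large integer $c$. We still have $rs=1$ and $r\beta'_i=\nu_i$ for $i\ge1$, and the first part of~\eqref{eq:pos} now holds. For small $\epsilon>0$, the vector $v-\epsilon\sum_lr\beta_l$ lies in the cone of the $\nu_i$. This gives the second part.

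Choose $\mu_{l,k}\in\{K,S^n\}$ with $\mu_{l,k}=\theta^kw_lv^*+O(1)$, and put
\[
s_k=s\gamma^k+\sum_l(1-sr)\beta_l\mu_{l,k}.
\]
Then $rs_k=\gamma^k$, while
\[
s_kr=sh_k+\sum_l\beta_l\mu_{l,k}r,\qquad h_k=\Bigl(\gamma^k-\sum_lr\beta_l\mu_{l,k}\Bigr)r.
\]
By~\eqref{eq:pos}, we have $h_k=o(\theta^k)$, and $\mu_{l,k}r$ is an integer combination of the $\lambda_\sigma$ with coefficients $\theta^kw_lt_\sigma+O(1)$.

Fix a finite symmetric generating set of $\{\bar Y,K\}$, and an expression~\eqref{eq:flex} for each generator. Since $h_k$ is a sum of $o(\theta^k)$ generators, we obtain
\[
s_kr=\sum_jg_j+\sum_{l,\sigma}a_{l\sigma}\beta_l\lambda_\sigma,\qquad a_{l\sigma}=\theta^kw_lt_\sigma+o(\theta^k),
\]
where the $g_j$ are substitutions with image in $\bigcup_l\beta_l(\R^n)$. For large $k$ all the integers $a_{l\sigma}$ are positive. Then $s_kr$ is the sum of a finite family of substitutions that contains every $\beta_l\lambda_\sigma$. For this family, both unions in Theorem~\ref{thm:subst} equal $\bigcup_l\beta_l(\R^n)$.

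The telescopes of $\Sigma^nD(s_kr)$ and of $\Sigma^nD(rs_k)=f^k$ are equivariantly equivalent. Theorem~\ref{thm:subst} therefore provides $X$, which is infinite because $\theta>1$.
\end{proof}

\section{Comparison of homology and \texorpdfstring{$K$}{K}-theory}\label{sec:compare}

Fix a prime $p$, and put $q=2p-2$. By the Chern character we mean that of the spectrum $\bS^s(X)$.

\begin{proposition}\label{prop:positive}
Let $X$ be a non-wandering Smale space of dimension at most $d$. If $d\le q$, then~\eqref{eq:ss} degenerates at $p$, and $K$-theory and periodicized homology have isomorphic $p$-torsion subgroups. After inverting the primes up to $d/2+1$, the Chern character lifts to a $\phi$-equivariant isomorphism between these groups.
\end{proposition}

\begin{proof}
We may assume that $X$ is irreducible. Put $S=\bS^s(X)_{(p)}$. By Theorem~\ref{thm:vanishing}, $H_\bullet(S;\mathbb F_p)$ is concentrated in an interval $I=[m,m+d]$. Hence $H_{m+d}(S)$ is torsion-free, and $H_k(S)$ is divisible for $k\notin I$. Since the torsion has finite exponent, the latter groups are rational vector spaces.

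The Hurewicz map of a bounded below spectrum has kernel and cokernel of finite exponent in each degree. For $k\notin I$ it is therefore split surjective. Let $R$ be the wedge of the Moore spectra of the groups $H_k(S)$, in degrees $k\notin I$. The splittings give a map $R\to S$, which has a retraction through the rationalization of $S$. Thus $S\simeq S'\vee R$, where $R$ is rational and $H_\bullet(S')$ is concentrated in $I$.

All assertions are clear for $R$. For $S'$ we use Adams's splitting~\cite{Ada69}
\[
\KU_{(p)}\simeq\bigvee_{i=0}^{p-2}\Sigma^{2i}\mathbf L,\qquad\pi_\bullet\mathbf L=\Z_{(p)}[v_1^{\pm1}],\quad|v_1|=q.
\]
The Atiyah--Hirzebruch differentials for $\mathbf L$ have length at least $q+1$, so they vanish when $d\le q$. For $m\le k<m+q$ we obtain a natural isomorphism $\mathbf L_k(S')\cong H_k(S')$, except when $d=q$ and $k=m$. In that case there is an extension
\[
0\to H_m(S')\to\mathbf L_m(S')\to H_{m+q}(S')\to0
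\]
with torsion-free quotient. This proves the first assertion.

For $d<q$ we have obtained a $p$-local isomorphism that rationalizes to the Chern character. It is $\phi$-equivariant because the off-diagonal components of $\phi$ on $S'\vee R$ act trivially in both theories. Indeed, maps $S'\to R$ are null for degree reasons. A map $R\to S'$ is rationally null, so it has divisible torsion image in a group whose torsion has finite exponent.

Finally, let $A$ be a module over a subring of $\Q$ with torsion of finite exponent. Then $A$ is the fiber product over $A\otimes\Q$ of its localizations at the non-inverted primes, as one checks separately on its torsion subgroup and its torsion-free quotient. So the isomorphisms for the primes $p>d/2+1$ glue.
\end{proof}

\begin{proposition}\label{prop:sharp}
There is $X\in\mathfrak X_{2p-2}$ for which $K_0$ and even homology are not isomorphic after localizing at $p$. There is $X\in\mathfrak X_{2p-1}$ for which~\eqref{eq:ss} does not degenerate at $p$, and $K_0$ and even homology have different $p$-torsion.
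\end{proposition}

\begin{proof}
Let $f$ be any self-map of a finite spectrum $E$ with cells in dimensions $0,\dots,d$. For a large multiple $M$ of $p$, the pair $(E\vee S^0,f\vee M)$ is Perron. Theorem~\ref{thm:realization} gives $X\in\mathfrak X_d$ with
\[
\bS^s(X)\simeq E[f^{-1}]\vee\bS[1/M].
\]
At $p$, the last summand adds one copy of $\Q$ to each of $H_0$ and $K_0$.

By~\cite{Ada66}, there is a class $\alpha\in\pi_{q-1}(\bS)$ of order $p$ with complex $e$-invariant $1/p$. For $p=2$ it is the Hopf map $\eta$. Let $C=S^0\cup_\alpha e^q$. The map $(p\operatorname{ch}_0,\operatorname{ch}_q)$ identifies $\KU_0(C)$ with $\{(x,y)\in\Z^2\mid x\equiv y\bmod p\}$.

Take $E=C\vee C$. The companion matrices of $t^2-t+p$ and $t^2-t-p^2$ agree modulo $p$. So there is a self-map $f$ of $E$ inducing the first on $H_0$ and the second on $H_q$. The $p$-local homology groups of the telescope are
\[
P=\Z_{(p)}[t^{\pm1}]/(t^2-t+p),\qquad Q=\Z_{(p)}[t^{\pm1}]/(t^2-t-p^2).
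\]
We have $P/p=Q/p=\mathbb F_p$, and the $p$-local $\KU_0$ is the fiber product $P\times_{\mathbb F_p}Q$.

Both polynomials are irreducible over $\Q$ and have a root in $1+p\Z_p$. Thus $P$ and $Q$ are subrings of $\Z_p$, each with $p$-adic completion $\Z_p$. A group homomorphism between them is therefore multiplication by a $p$-adic integer. If it were nonzero, their fraction fields would coincide. But one field is imaginary quadratic and the other is real quadratic. Hence $\Hom(P,Q)=\Hom(Q,P)=0$.

It follows that every homomorphism $P\oplus Q\to P\times_{\mathbb F_p}Q$ has image in $pP\oplus pQ$, and misses $(1,1)$. So the two groups are not isomorphic. Neither has a nonzero divisible subgroup, so they remain non-isomorphic after adding $\Q$. This proves the first claim.

For the second, lift $\Sigma\alpha$ to $\tilde\alpha\colon S^q\to S^0\cup_pe^1$. The value of the $e$-invariant says that $\tilde\alpha$ induces a surjection $\Z\to\Z/p$ on $\KU_0$~\cite[Section 12]{Ada66}. Let $E$ be its cofiber, which has cells in dimensions $0$, $1$, $q+1$, and let $f$ be the identity. Then $H_0(E)=\Z/p$ and $\KU_0(E)=0$. Thus the torsion subgroups differ, and the differential $d^{q+1}$ is nonzero at $p$.
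\end{proof}

This completes the proof of Theorem~\ref{C}.

\begin{remark}
Repeat the first construction for $p=2$ with $\alpha$ replaced by $0$, using the same matrices, the same $M$, and the same power $k$. We obtain two mixing Smale spaces of dimension two whose homology groups are torsion-free and equivariantly isomorphic, but whose unstable algebras have different $K_0$-groups. So Putnam's homology, even with its automorphism, does not determine $K$-theory. The groupoids involved have dynamic asymptotic dimension at most two~\cite[Theorem 3.7]{DS}. Hence the freeness assumption in~\cite[Theorem 4.19]{BDGW} is needed even for Smale spaces.
\end{remark}

\end{document}
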